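\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Ii}{\mathcal I}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Rr}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\textbf{Sharp Bounds on the Dynamic Effects of Counterfactual Shocks}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine what the impulse responses to finitely many persistent price shocks reveal about the response to any other price path, when agents solve stationary dynamic programs with a known discount factor. Heterogeneity, state variables and adjustment costs are unrestricted. We give a necessary and sufficient condition for the responses to be consistent with optimization, which yields the exact identified set of every first-order counterfactual. Our main result is that the economies fitting the data include a least responsive one and, under a cap on the elasticity, a most responsive one. These two economies attain the bounds for all paths at once. They are computed from the lags of the response and the leads of the shock. Without a cap, the leads of the shocks determine which counterfactuals remain bounded, so rich persistence is a source of identification.
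\end{abstract}

\noindent\textit{JEL} classification: C32, C61, E32, E61.

\section{Introduction}

Impulse responses measure the effects of the shocks that happened to occur. Policy questions often concern other shocks, such as a tax cut that is shorter than the historical ones or is announced in advance. Alloza, Gonzalo and Sanz (2020), henceforth AGS, document that many identified shocks are serially correlated. They propose adding leads of the shock to a local projection to obtain the response to a shock without persistence. This works when the outcome depends only on current and past values of the shock. When agents look ahead, the leads hold fixed the realized path but not the expected one, and the critique of Lucas (1976) applies. The method of McKay and Wolf (2023) is immune to this critique, but it is exact only for linear combinations of the observed shocks.

In this paper, we find everything that finitely many shocks reveal about all other paths when the behavioral assumption is optimization. Agents solve arbitrary stationary dynamic programs. The researcher observes the impulse responses of some prices, and of the quantities on which those prices are paid.

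We begin by characterizing the matrices of dynamic responses, or Jacobians, that such economies can generate. They are exactly the symmetric matrices whose increments along the diagonals form a positive semidefinite matrix. One consequence is that regressions with leads generally miss the response to a transitory shock whenever they show dynamic propagation.

We then solve the identification problem. The data are consistent with optimization if and only if the covariances between the responses and the leads of the shocks pass one positivity test. The Jacobians that fit the data have a least element. If the elasticity is capped, they also have a greatest element. Both are generated by optimizing economies, and both have explicit formulas (Proposition~\ref{p:main}). They give sharp bounds on the impact effect of a transitory shock, the present value of the response to a permanent shock, and the deadweight loss of every tax path. Their midpoint is an exact minimax estimate of the whole Jacobian.

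The cap can often be dropped. Under a nondegeneracy condition, optimization alone bounds the response to a path if and only if that path is spanned by the leads of the observed shocks. A serially uncorrelated shock bounds only its own effect. One shock that lasts $\ell+1$ periods bounds all paths of that length, and one shock that is not a finite-order ARMA bounds a dense set of paths.

The results extend in three directions. They give the exact set of outcomes under a new policy rule. They survive symmetric equilibrium feedback, such as strategic complementarity. They also cover additional outcomes on which no price is paid.

The paper contributes to three lines of work. The first studies counterfactuals built from impulse responses. Sims and Zha (2006) impose a path through repeated surprises, and Wang (2024) implements this with local projections. McKay and Wolf (2023) and Barnichon and Mesters (2023) combine observed news shocks. Beraja (2023) restricts the structural equations, and Caravello, McKay and Wolf (2026) extrapolate to unobserved shocks with parametric models. Our class of models is narrower than that of McKay and Wolf, because it applies to a block of optimizing agents. Within it, we obtain sharp conclusions outside the span of the observed shocks with no parametric model.

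The second line concerns the implications of optimization. Symmetry of price effects goes back to Hotelling (1932), and nonparametric tests and bounds to Afriat (1967) and Varian (1984). The link between backward and forward dynamics is known for linear-quadratic models (Hansen and Sargent, 1980), and for time-dependent and canonical menu cost models (Auclert, Rigato, Rognlie and Straub, 2024). We use the sequence-space Jacobian and the fake news matrix of Auclert, Bard\'oczy, Rognlie and Straub (2021). To our knowledge, the general characterization and the resulting test and bounds are new.

The third line is mathematical. Krein (1947) showed that the positive contractive extensions of an operator have a least and a greatest element. This is the static counterpart of Proposition~\ref{p:main}. We borrow the Hilbert space construction of the least extension, as presented by Sebesty\'en, Sz\H{u}cs and Tarcsay (2014), and a standard factorization of positive kernels (see Ball and Bolotnikov, 2014). Makarov and Tsekanovskii (2007) show that extremal extensions inherit invariance under a unitary scaling. Our constraint is instead an inequality involving the lag operator. Krein's extensions need not satisfy it, so the extremal elements are different.

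Section~\ref{s:opt} derives the restrictions implied by optimization, and Section~\ref{s:theory} contains the identification results. Section~\ref{s:guide} discusses their use and limits. Section~\ref{s:app} applies them to price setting, and Section~\ref{s:end} closes. Proofs and extensions are in the appendices.

\section{Optimization and its implications for impulse responses}\label{s:opt}

A unit mass of agents faces $n$ prices, whose deviation from steady state at date $t\ge0$ is $\tilde x_t$. An agent in state $s$ chooses $a\in\mathcal A(s)$, receives $u(s,a,\tilde x_t)$, and draws a new state from $\Pi(\cdot\mid s,a)$. The discount factor $\beta\in(0,1)$ is common and known. States and actions lie in arbitrary measurable spaces, and permanent types are part of the state. We assume neither convexity nor smoothness in $(s,a)$.

The outcome is $q(s,a)=\nabla_x u(s,a,0)$, the quantity on which the prices are paid. The leading case is $u=u_0(s,a)+\tilde x_t^\top q(s,a)$. Examples are investment and an investment subsidy, hiring and a hiring credit, or a firm's price and its marginal cost.

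A \emph{plan} $\mu=(\mu_t)_{t\ge0}$ is a sequence of joint distributions of $(s,a)$ that respects $\mathcal A$ and $\Pi$ and starts from the steady-state distribution of $s$. We consider plans whose discounted payoffs and outcomes converge absolutely. The steady state is a constant plan $\bar\mu$ that is optimal at $\tilde x=0$. The outcome and the gain of a plan are
\[
\tilde y_t(\mu)=\int q\,d(\mu_t-\bar\mu),\qquad
G(\mu,x)=\sum_{t\ge0}\beta^t\int u(s,a,\tilde x_t)\,d(\mu_t-\bar\mu).
\]
Individually optimal decisions maximize $G$.

We write paths in discounted units, $x_t=\beta^{t/2}\tilde x_t$ and $y_t=\beta^{t/2}\tilde y_t$. They belong to the space $\Hh$ of square-summable sequences in $\mathbb R^n$, where $\ip xy=\sum_t x_t^\top y_t$ is a present value. We call $x$ \emph{bounded} if $\tilde x$ is bounded. The symbol $\top$ denotes transposes and adjoints. The lag operator is $Sx=(0,x_0,x_1,\dots)$, and the lead operator is $S^\top x=(x_1,x_2,\dots)$.

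A bounded operator $J$ on $\Hh$ is the \emph{Jacobian} of the economy if the following holds. For each bounded $x$ and all small $\varepsilon>0$ there is an optimal plan $\mu^{\varepsilon x}$ at prices $\varepsilon x$ such that, for every bounded $v$,
\begin{align}
\ip v{y(\mu^{\varepsilon x})}&=\varepsilon\ip v{Jx}+o(\varepsilon),\label{e:jac}\\
G(\mu^{\varepsilon x},\varepsilon v)&=G(\mu^{\varepsilon x},0)+\varepsilon\ip v{y(\mu^{\varepsilon x})}+o(\varepsilon^2).\label{e:rem}
\end{align}
Condition \eqref{e:jac} says that a first-order aggregate response exists. Condition \eqref{e:rem} is an identity when payoffs are linear in prices. Otherwise, it says that second-order price terms are negligible once multiplied by the vanishing change in the distribution.

We call $J[v]=\ip v{Jv}$ the \emph{own response} to the path $v$, and write $J\preceq J'$ if $J[v]\le J'[v]$ for all $v$. With one price and $e_0=(1,0,0,\dots)$, the number $J[e_0]$ is the impact effect of a transitory shock. For a permanent shock, $J[v]$ is the present value of the response. For a small tax or subsidy path in an undistorted market, $J[v]/2$ is the deadweight loss.

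\begin{prop}\label{p:int}
A bounded operator $J$ is the Jacobian of some optimizing economy if and only if
\begin{equation}\label{e:class}
J=J^\top\qquad\text{and}\qquad F:=J-SJS^\top\succeq0 .
\end{equation}
\end{prop}
\begin{proof} See Appendix~\ref{a:int}. \end{proof}

Let $\Jj$ be the set of operators satisfying \eqref{e:class}. The matrix $F$, with entries $F_{ts}=J_{ts}-J_{t-1,s-1}$, is the fake news matrix. Intuitively, $F[v]/2$ is the value of being free to react to $v$ at date 0 rather than at date 1, and this value cannot be negative. We call the rank of $F$ the number of \emph{margins}, since an agent with an action of that dimension can generate $J$. It may be infinite.

\section{Theoretical framework}\label{s:theory}

The researcher has $m$ identified shocks, which reach the agents only through the $n$ prices. The $n\times m$ matrices $X_t$ and $Y_t$ collect the responses of prices and outcomes at horizon $t$, in discounted units, with columns in $\Hh$. To first order, these are perfect-foresight responses (Boppart, Krusell and Mitman, 2018), so
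\[
Y=JX .
\]
The prices may be endogenous. For example, $X$ may be the response of marginal cost to a monetary shock, as in Barnichon and Mesters (2020). The identified sets with and without a cap $\kappa>0$ on the elasticity are
\[
\Ii_\kappa=\{J\in\Jj:\ JX=Y,\ J\preceq\kappa I\},\qquad \Ii=\bigcup_{\kappa>0}\Ii_\kappa .
\]
With convex adjustment costs, a natural choice of $\kappa$ is the frictionless elasticity.

\subsection{Differences between regressions with leads and transitory responses}

Let $n=m=1$ and $x_0=1$. A standard local projection estimates $y$. For an invertible shock process, a distributed lag model or a projection with leads estimates the sequence $\Rr^*$ defined by $y_t=\sum_{h\le t}\Rr^*_hx_{t-h}$. The response to a shock that agents know to be transitory is $\Rr^\circ=Je_0$.

\begin{prop}\label{p:leads}
In every optimizing economy, $\sum_{h\ge0}x_h\Rr^\circ_h=\Rr^*_0$. Hence $\Rr^*=\Rr^\circ$ only if $\sum_{h\ge1}x_h\Rr^*_h=0$. If $x_t=\gamma^t$, then $\Rr^*=Fx$, whereas $\Rr^\circ=Fe_0$.
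\end{prop}
\begin{proof} See Appendix~\ref{a:leads}. \end{proof}

Thus a positively autocorrelated AR(1) shock with positive lagged coefficients $\Rr^*_h$ is enough to show that $\Rr^*\neq\Rr^\circ$. An agent whose decisions affect future quantities must care about future prices. The propositions of AGS are unaffected, as their data generating process has no expectations.

\subsection{Recovering the responses to counterfactual shocks}

Define the \emph{lead covariances}
\[
C_k=\sum_{t\ge0}Y_t^\top X_{t+k}\quad(k\ge0),\qquad C_{-k}=C_k^\top\quad(k\ge1).
\]
Let $\Pp$ be the set of finitely supported sequences $p=(p_k)_{k\in\mathbb Z}$ in $\mathbb R^m$. Let $\Pp_+$ and $\Pp_-$ be those supported on $k\ge0$ and on $k\le0$. Set
\[
Q(p)=\sum_{j,k}p_j^\top C_{j-k}\,p_k,\qquad (Y*p)_t=\sum_kY_{t-k}\,p_k\quad(t\in\mathbb Z),
\]
where responses are zero at negative horizons. The norm $\|Y*p\|$ sums over all $t\in\mathbb Z$, and a subscript $+$ restricts a sequence to $t\ge0$. For $p\in\Pp_+$, the path $Y*p$ is a combination of \emph{lags of the responses}. For $p\in\Pp_-$, the path $(X*p)_+$ is a combination of \emph{leads of the shocks}.

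\subsubsection{The least and the most responsive economies}

Our main result holds for any number of prices and shocks, and for any pattern of persistence.

\begin{prop}\label{p:main}
(a) The set $\Ii_\kappa$ is nonempty if and only if
\begin{equation}\label{e:test}
C_0=C_0^\top\qquad\text{and}\qquad \|Y*p\|^2\le\kappa\,Q(p)\quad\text{for all }p\in\Pp .
\end{equation}
(b) If \eqref{e:test} holds, there are $J_L,J_U\in\Ii_\kappa$ such that
\[
J_L\preceq J\preceq J_U\qquad\text{for every }J\in\Ii_\kappa .
\]
They are given by
\begin{align}
J_L[v]&=\sup_{p\in\Pp_+}\big\{2\ip v{Y*p}-Q(p)\big\},\label{e:low}\\
J_U[v]&=\inf_{p\in\Pp_-}\Big\{\kappa\big\|v-\big((X-Y/\kappa)*p\big)_+\big\|^2+Q(p)-\|Y*p\|^2/\kappa\Big\}.\label{e:up}
\end{align}
The operator $J_L$ does not depend on $\kappa$ and is also the least element of $\Ii$.
\end{prop}
\begin{proof} See Appendix~\ref{a:main}. \end{proof}

Since $\Ii_\kappa$ is convex, the identified set of the own response to $v$ is exactly $[J_L[v],J_U[v]]$. The same two economies attain the endpoints for every $v$. Formula \eqref{e:up} is a penalized regression of the counterfactual path on the leads of the shock, net of the response. Leads therefore remain the right tool, but they are used to fit the counterfactual path and not as controls.

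The test has a spectral form when $X$ and $Y$ are absolutely summable. This holds whenever the undiscounted responses are bounded, including for permanent shocks. Write $\hat Y(\omega)=\sum_tY_te^{it\omega}$ and $W(\omega)=\sum_kC_ke^{ik\omega}$. By Parseval's identity, the inequality in \eqref{e:test} becomes
\begin{equation}\label{e:spec}
\kappa\,W(\omega)\succeq\hat Y(-\omega)^\top\hat Y(\omega)\qquad\text{for all }\omega .
\end{equation}
In particular, the lead covariances must form an autocovariance sequence.

The proposition also identifies entire response paths. Let $\Delta=J_U-J_L$ and $J_M=(J_L+J_U)/2$.

\begin{cor}\label{c:paths}
Suppose \eqref{e:test} holds, and let $v,w\in\Hh$.

(a) Some $J\in\Ii_\kappa$ satisfies $Jv=w$ if and only if \eqref{e:test} still holds after $v$ is appended to $X$ and $w$ to $Y$.

(b) The path $Jv$ is the same for all $J\in\Ii_\kappa$ if and only if $\Delta[v]=0$.

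(c) Every $J\in\Ii_\kappa$ satisfies $|\ip w{(J-J_M)v}|\le\frac12\sqrt{\Delta[v]\Delta[w]}$. For every bounded operator $D$, the choice $\hat J=J_M$ minimizes $\sup_{J\in\Ii_\kappa}\|D(J-\hat J)D^\top\|$, and the minimum is $\frac12\|D\Delta D^\top\|$.
\end{cor}
\begin{proof} See Appendix~\ref{a:cor}. \end{proof}

\subsubsection{Bounds without a cap on the elasticity}

Symmetry and positivity of $J$ alone give no upper bound outside the span of $X$. Indeed, if $b$ is orthogonal to the columns of $X$, then $J+\tau bb^\top$ fits the data for every $\tau>0$. The dynamic restriction $F\succeq0$ enlarges the bounded set from the span of the shocks to the span of their leads.

\begin{prop}\label{p:nocap}
(a) Every $J\in\Ii$ satisfies $J[(X*p)_+]\le Q(p)$ for all $p\in\Pp_-$.

(b) Suppose that $X$ and $Y$ are absolutely summable, $C_0=C_0^\top$, and $W(\omega)$ is positive definite for all $\omega$. Then $\Ii$ is nonempty and
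\[
\sup_{J\in\Ii}J[v]=\min\big\{Q(p):\ p\text{ square-summable and supported on }k\le0,\ (X*p)_+=v\big\},
\]
where the minimum of the empty set is $+\infty$.
\end{prop}
\begin{proof} See Appendix~\ref{a:nocap}. \end{proof}

With one price, the leads of a white noise or AR(1) shock span only the shock itself. The leads of a shock that ends at date $\ell$ span all paths that end by date $\ell$. The leads of a bounded shock are dense in $\Hh$ unless its generating function $\sum_tx_tz^t$ is rational, that is, unless it is the impulse response of a finite-order ARMA. This follows from a theorem of Douglas, Shapiro and Shields (1970, Theorem 2.2.4): a function holomorphic in a disc of radius greater than one is either rational or cyclic for the backward shift.

The identified set can even collapse to a point when $W$ is singular.

\begin{prop}\label{p:point}
Let $n=1$, and suppose that the true Jacobian $J$ has $r<\infty$ margins. Suppose that the observed shocks include $r$ AR(1) paths $x^1,\dots,x^r$ for which the matrix $(\ip{x^i}{Fx^j})_{i,j}$ is nonsingular, and one further bounded path $x$. Then all elements of $\Ii$ agree with $J$ on the closed span of the leads of $x$. If the generating function of $x$ is not rational, then $\Ii=\{J\}$.
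\end{prop}
\begin{proof} See Appendix~\ref{a:point}. \end{proof}

The researcher need not know $r$ or assume that it is finite. The data rule out every other optimizing economy, however many margins it has.

\subsection{Examples}\label{s:ex}

Let $n=m=1$, and write $T_f$ for convolution with a sequence $f$. In the first two examples, $x$ and $y$ are absolutely summable and $W>0$.

\paragraph{A representative agent.} Let $W=|\hat g|^2$ be the Wold factorization, with innovation variance
\[
\sigma^2=g_0^2=\exp\Big(\frac1{2\pi}\int_{-\pi}^{\pi}\log W\,d\omega\Big),
\]
and put $\hat f=\hat y/\hat g$. Then $Q(p)=\|g*p\|^2$ and $y*p=T_f(g*p)$. The paths $g*p$ with $p\in\Pp_+$ are dense in $\Hh$, so \eqref{e:low} gives $J_L=T_fT_f^\top$. A single agent with one margin therefore fits the aggregate response of any heterogeneous population. That agent weakly understates the own response to every other path.

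\paragraph{Shocks of finite duration.} Let $x_\ell\ne0$ and $x_t=0$ for $t>\ell$. The constraint $(x*p)_+=e_0$ sets $p_{-\ell}=1/x_\ell$ and $p_k=0$ for $-\ell<k\le0$, and leaves the earlier entries free. By the Szeg\H{o}--Kolmogorov formula, the minimum of $Q$ is then $\sigma^2/x_\ell^2$. With no cap, the sharp bounds on the impact effect of a transitory shock are
\begin{equation}\label{e:ma}
y_0^2/\sigma^2\ \le\ \Rr^\circ_0\ \le\ \sigma^2/x_\ell^2 .
\end{equation}

\paragraph{Autoregressive shocks.} For the shock process studied by AGS, the identified set of the whole transitory response has a closed form.

\begin{prop}\label{p:ar}
Let $x_t=\gamma^t$ with $0<|\gamma|<1$. Suppose that $\Ii_\kappa$ is nonempty and $M:=\sum_h\gamma^h\Rr^*_h>0$, and put $f=\Rr^*/\sqrt M$. Then $J_L=T_fT_f^\top$, and the identified set of $\Rr^\circ$ is
\[
\Big\{\frac{\Rr^*_0}{M}\,\Rr^*+d:\ \ d\in\Hh,\ \ d_0\ge0,\ \ \sum_h\gamma^hd_h=0,\ \ |\hat d|^2\le d_0\big(\kappa-|\hat f|^2\big)\text{ a.e.}\Big\}.
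\]
The identified set of $\Rr^\circ_0$ is $[f_0^2,\ f_0^2+\gamma^2\Lambda]$, where $\Lambda=\exp\big(\frac1{2\pi}\int_{-\pi}^{\pi}\log(\kappa-|\hat f|^2)\,d\omega\big)$.
\end{prop}
\begin{proof} See Appendix~\ref{a:ar}. \end{proof}

In the least responsive economy, the estimate based on leads has the right shape and must be rescaled by $\Rr^*_0/M$. Any further margins add a term $d$ that the observed shock cannot detect.

\section{Discussion: A guide for applied work}\label{s:guide}

Table~\ref{t:guide} matches each question to a computation. The inputs are the impulse responses of prices and quantities, multiplied by $\beta^{h/2}$ at horizon $h$. Restricting $p$ in \eqref{e:low} and \eqref{e:up} to a fixed number of lags or leads gives finite quadratic problems. The resulting bounds are valid, and they converge to the sharp ones as that number grows.

\begin{table}[ht]
\centering
\caption{Counterfactuals from persistent shocks}\label{t:guide}
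\medskip
\begin{tabular}{l|l}
Object of interest & Computation\\ \hline
Consistency with optimization & check \eqref{e:test}\\
Own response, lower bound & lags of the response, \eqref{e:low}\\
Own response, upper bound & leads of the shock, \eqref{e:up} or Proposition~\ref{p:nocap}\\
Entire response path & append the path and check \eqref{e:test}\\
Minimax point estimate & $(J_L+J_U)/2$
\end{tabular}
\end{table}

The same test handles a new policy rule. A pair $(v,w)$ of price and quantity paths is a possible equilibrium if and only if it satisfies the new rule, satisfies any other known equilibrium conditions, and passes the test in Corollary~\ref{c:paths}(a).

The results have limits. They are first-order statements about population responses at all horizons, and they use rational expectations and a known discount factor. The quantity on which the shocked price is paid must be observed. For households with income effects, this quantity is weighted by marginal utility. Finally, the general equilibrium map from a policy shock to output in a distorted economy need not lie in $\Jj$. The results then apply to its optimizing blocks.

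\section{Application}\label{s:app}

Consider firms that set a log price $q$ and face log nominal marginal cost $\tilde x$. To second order, flow profits are $\tilde xq-q^2/2$, net of adjustment costs and of terms the firm does not control. The Jacobian is the pass-through matrix of Auclert et al.\ (2024), which determines the Phillips curve. Our bounds apply to time-dependent and menu cost models alike.

For a numerical illustration, let the true economy have two Calvo sectors of equal size. Prices remain unchanged with quarterly probabilities $\theta_1=0.5$ and $\theta_2=0.85$, and $\beta=0.99$. Sector $i$ has Jacobian $T_{f^i}T_{f^i}^\top\preceq I$, where
\[
f^i_h=\sqrt{k_i}\,(\sqrt\beta\,\theta_i)^h,\qquad k_i=(1-\theta_i)(1-\beta\theta_i).
\]
The impact pass-through of a transitory shock is $(k_1+k_2)/2=0.138$.

The researcher does not know this model. She observes the response to an AR(1) cost shock with quarterly persistence $\rho$, so that $\gamma=\sqrt\beta\rho$. Then
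\[
\Rr^*_0=\frac12\sum_i\frac{k_i}{1-\beta\theta_i\rho},\qquad M=\frac12\sum_i\frac{k_i}{(1-\beta\theta_i\rho)^2}.
\]
Table~\ref{t:app} reports the bounds from Proposition~\ref{p:ar}, together with the static lower bound $y_0^2/\ip xy$, which uses only symmetry and positivity of $J$.

\begin{table}[ht]
\centering
\caption{Impact pass-through of a transitory cost shock (true value 0.138)}\label{t:app}
\medskip
\begin{tabular}{l|ccc}
Persistence of the observed shock & $\rho=0.2$ & $\rho=0.5$ & $\rho=0.9$\\ \hline
Regression with leads & 0.154 & 0.188 & 0.277\\
Static lower bound & 0.133 & 0.103 & 0.025\\
Sharp lower bound & 0.138 & 0.137 & 0.125\\
Sharp upper bound, $\kappa=1$ & 0.169 & 0.327 & 0.728
\end{tabular}
\end{table}

The regression with leads overstates pass-through by between 12 and 100 percent. The sharp lower bound stays within 10 percent of the truth. The upper bound is loose for persistent AR(1) shocks, whose leads contain no new paths.

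Now suppose that she also observes a one-quarter cost change announced one quarter ahead. For this shock, $C_0=\frac12\sum_ik_i(1+\beta\theta_i^2)$, $C_1=\frac12\sum_ik_i\sqrt\beta\,\theta_i$, and $C_k=0$ for $k\ge2$. The upper bound in \eqref{e:ma} is
\[
\sigma^2=\tfrac12\Big(C_0+\sqrt{C_0^2-4C_1^2}\Big)=0.140 .
\]
Combining it with the AR(1) shock with $\rho=0.5$ places the impact effect between $0.137$ and $0.140$. This interval needs no cap and holds in every optimizing model that fits the two responses.

\section{Conclusions}\label{s:end}

Optimization ties the anticipation of shocks to their propagation. We have characterized this link and derived all of its first-order implications for a researcher who observes finitely many shocks. One positivity condition tests the model and describes every counterfactual, and two explicit economies bound the own response to all paths. Persistence complicates the reading of a single impulse response, but it can also reveal the effects of shocks that were never observed. Inference on the bounds from estimated responses remains open.

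\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Afriat, S. (1967). The construction of utility functions from expenditure data. \emph{International Economic Review} 8, 67--77.
\item Alloza, M., J. Gonzalo and C. Sanz (2020). Dynamic effects of persistent shocks. arXiv:2006.14047.
\item Auclert, A., B. Bard\'oczy, M. Rognlie and L. Straub (2021). Using the sequence-space Jacobian to solve and estimate heterogeneous-agent models. \emph{Econometrica} 89, 2375--2408.
\item Auclert, A., R. Rigato, M. Rognlie and L. Straub (2024). New pricing models, same old Phillips curves? \emph{Quarterly Journal of Economics} 139, 121--186.
\item Ball, J. and V. Bolotnikov (2014). de Branges--Rovnyak spaces: basics and theory. arXiv:1405.2980.
\item Barnichon, R. and G. Mesters (2020). Identifying modern macro equations with old shocks. \emph{Quarterly Journal of Economics} 135, 2255--2298.
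\item Barnichon, R. and G. Mesters (2023). A sufficient statistics approach for macro policy. \emph{American Economic Review} 113, 2809--2845.
\item Beraja, M. (2023). A semistructural methodology for policy counterfactuals. \emph{Journal of Political Economy} 131, 190--201.
\item Boppart, T., P. Krusell and K. Mitman (2018). Exploiting MIT shocks in heterogeneous-agent economies. \emph{Journal of Economic Dynamics and Control} 89, 68--92.
\item Caravello, T., A. McKay and C. Wolf (2026). Evaluating monetary policy counterfactuals: (When) do we need structural models? Working paper.
\item Douglas, R., H. Shapiro and A. Shields (1970). Cyclic vectors and invariant subspaces for the backward shift operator. \emph{Annales de l'Institut Fourier} 20, 37--76.
\item Hansen, L. and T. Sargent (1980). Formulating and estimating dynamic linear rational expectations models. \emph{Journal of Economic Dynamics and Control} 2, 7--46.
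\item Hotelling, H. (1932). Edgeworth's taxation paradox and the nature of demand and supply functions. \emph{Journal of Political Economy} 40, 577--616.
\item Krein, M. (1947). The theory of self-adjoint extensions of semi-bounded Hermitian transformations and its applications, I. \emph{Matematicheskii Sbornik} 20, 431--495.
\item Lucas, R. (1976). Econometric policy evaluation: a critique. \emph{Carnegie-Rochester Conference Series on Public Policy} 1, 19--46.
\item Makarov, K. and E. Tsekanovskii (2007). On $\mu$-scale invariant operators. arXiv:math-ph/0701060.
\item McKay, A. and C. Wolf (2023). What can time-series regressions tell us about policy counterfactuals? \emph{Econometrica} 91, 1695--1725.
\item Sebesty\'en, Z., Z. Sz\H{u}cs and Z. Tarcsay (2014). Extensions of positive operators and functionals. arXiv:1409.3377.
\item Sims, C. and T. Zha (2006). Does monetary policy generate recessions? \emph{Macroeconomic Dynamics} 10, 231--272.
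\item Varian, H. (1984). The nonparametric approach to production analysis. \emph{Econometrica} 52, 579--597.
\item Wang, E. (2024). Local projections identify the same policy counterfactuals as empirical and structural models. arXiv:2409.09577.
\end{list}}

\appendix
\section{Proofs}

We write $S$ for the lag operator on any space of one-sided sequences, and extend one-sided sequences by zero when needed.

\begin{lem}\label{l:fac}
Let $J\in\Jj$. Then $J[v]=\sum_{j\ge0}F[(S^\top)^jv]$, so $J\succeq0$. There is a bounded operator $T:\ell^2(\mathbb N;\Hh)\to\Hh$ with $J=TT^\top$ and $TS=ST$. It extends to an operator $L$ on two-sided sequences that commutes with the two-sided shift and satisfies
\[
\|L\|^2=\|J\|,\qquad (L^\top\xi)_+=T^\top\xi_+ .
\]
\end{lem}
\begin{proof}
The sum telescopes, because $F[v]=J[v]-J[S^\top v]$ and $(S^\top)^jv\to0$. Define $(T^\top v)_j=F^{1/2}(S^\top)^jv$. Then $\|T^\top v\|^2=J[v]$ and $T^\top S^\top=S^\top T^\top$.

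For a sequence that vanishes before date $-N$, define $L$ by shifting $N$ periods forward, applying $T$, and shifting back. Since $TS=ST$, the result does not depend on $N$. The operator extends by continuity, with $\|L\|=\|T\|$. For one-sided $a$, we have $\ip{L^\top\xi}a=\ip\xi{Ta}=\ip{\xi_+}{Ta}$, which gives the last identity.
\end{proof}

\subsection{Proof of Proposition~\ref{p:int}}\label{a:int}

\emph{Necessity.} Let $V(x)=\sup_\mu G(\mu,x)$, so that $V(0)=0$. Take bounded $x$ and $v$. The plan $\mu^{\varepsilon x}$ is feasible at prices $\varepsilon v$. Applying \eqref{e:jac} and \eqref{e:rem} at both $v$ and $x$ gives
\begin{equation}\label{e:rp}
V(\varepsilon v)\ge V(\varepsilon x)+\varepsilon^2\ip{v-x}{Jx}+o(\varepsilon^2).
\end{equation}
Fix $N$, and apply \eqref{e:rp} in both directions to the paths $ix/N$ and $(i+1)x/N$. Summing over $i=0,\dots,N-1$,
\[
\frac{N-1}{2N}J[x]+o(1)\le\frac{V(\varepsilon x)}{\varepsilon^2}\le\frac{N+1}{2N}J[x]+o(1).
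\]
Letting $\varepsilon\to0$ and then $N\to\infty$ yields $V(\varepsilon x)/\varepsilon^2\to J[x]/2$. Hence \eqref{e:rp} implies $J[v]/2\ge J[x]/2+\ip{v-x}{Jx}$. Put $v=x+\tau w$ with $w$ bounded, and let $\tau\to0$ from both sides. This gives $\ip x{Jw}=\ip w{Jx}$.

Next, let $x^+=\beta^{-1/2}S^\top x$, the path with undiscounted values $(\tilde x_1,\tilde x_2,\dots)$. Consider the plan that uses $\bar\mu$ at date 0 and follows $\mu^{\varepsilon x^+}$ from date 1. It is feasible, because $\bar\mu$ reproduces the steady-state distribution. At prices $\varepsilon x$, its gain is $\beta V(\varepsilon x^+)$. Thus $V(\varepsilon x)\ge\beta V(\varepsilon x^+)$, and so $J[x]\ge\beta J[x^+]=J[S^\top x]$. Bounded paths are dense in $\Hh$, which proves \eqref{e:class}.

\emph{Sufficiency.} Take $T$ from Lemma~\ref{l:fac}. Since $TS=ST$, it has the form $(Ta)_t=\sum_{k\le t}\varphi_ka_{t-k}$ with bounded $\varphi_k:\Hh\to\mathbb R^n$. Consider an agent who chooses $\tilde a_t\in\Hh$ and whose state is the list of past actions, initially all zero. Her outcome and payoff are
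\[
q_t=\sum_{k\ge0}\beta^{-k/2}\varphi_k\tilde a_{t-k},\qquad \tilde x_t^\top q_t-\tfrac12\|\tilde a_t\|^2 .
\]
With $a_t=\beta^{t/2}\tilde a_t$, the outcome path is $Ta$ and the gain is $\ip x{Ta}-\|a\|^2/2$. The gain is maximized at $a=T^\top x$, also among randomized plans. The steady state is $a=0$, and the response is $TT^\top x=Jx$. The actions can be restricted to the closed range of $F^{1/2}$, whose dimension is the rank of $F$. \hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{p:leads}}\label{a:leads}

By symmetry, $\ip x{Je_0}=\ip{Jx}{e_0}=y_0=\Rr^*_0$. Substituting $\Rr^\circ=\Rr^*$ and $x_0=1$ gives the second claim. If $x_t=\gamma^t$, then $S^\top x=\gamma x$. Therefore
\begin{equation}\label{e:ar}
Fx=(I-\gamma S)Jx=(I-\gamma S)y=\Rr^* .
\end{equation}
Finally, $S^\top e_0=0$ gives $Fe_0=Je_0$. \hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{p:main}}\label{a:main}

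Dividing $J$ and $Y$ by $\kappa$ divides $Q$ by $\kappa$, so we may take $\kappa=1$. Put $Z=X-Y$. Steps 1 to 3 concern an arbitrary $J\in\Ii_1$, with $T$ and $L$ as in Lemma~\ref{l:fac}. Steps 4 and 5 assume only \eqref{e:test}.

\medskip\noindent\emph{Step 1: necessity of the test.} The matrix $C_0=X^\top JX$ is symmetric. Let $\Gamma=T^\top X$, so that $T\Gamma=Y$. For $k\ge0$ and $c,c'\in\mathbb R^m$,
\[
\ip{S^k\Gamma c}{\Gamma c'}=\ip{TS^k\Gamma c}{Xc'}=\ip{S^kYc}{Xc'}=c^\top C_kc' .
\]
It follows that, for all $p\in\Pp$,
\begin{equation}\label{e:gram}
\|\Gamma*p\|^2=Q(p),\qquad L(\Gamma*p)=Y*p .
\end{equation}
Since $\|L\|\le1$, condition \eqref{e:test} holds. Since $T^\top$ commutes with $S^\top$, we also have
\begin{equation}\label{e:lead}
(\Gamma*p)_+=T^\top(X*p)_+\qquad\text{for }p\in\Pp_- .
\end{equation}

\medskip\noindent\emph{Step 2: the lower bound.} For $p\in\Pp_+$, equation \eqref{e:gram} gives
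\[
2\ip v{Y*p}-Q(p)=2\ip{T^\top v}{\Gamma*p}-\|\Gamma*p\|^2\le\|T^\top v\|^2=J[v].
\]

\medskip\noindent\emph{Step 3: the upper bound.} For $p\in\Pp_-$, put $\xi=\Gamma*p$ and $\eta=v-(Z*p)_+$. Then $v=\eta+(X*p)_+-(L\xi)_+$. By \eqref{e:lead} and Lemma~\ref{l:fac},
\[
T^\top v=T^\top\eta+\xi_+-T^\top(L\xi)_+=\big(L^\top\eta+(I-L^\top L)\xi\big)_+ .
\]
Let $E=(I-L^\top L)^{1/2}$. The row operator $(L^\top,\ E)$ has norm one, because $L^\top L+E^2=I$. Applying it to the pair $(\eta,E\xi)$ and using \eqref{e:gram},
\[
J[v]=\|T^\top v\|^2\le\|\eta\|^2+\|E\xi\|^2=\|v-(Z*p)_+\|^2+Q(p)-\|Y*p\|^2 .
\]

\medskip\noindent\emph{Step 4: the lower bound is an economy that fits the data.} Under \eqref{e:test}, the bilinear form $Q(p,p')=\sum_{j,k}p_j^\top C_{j-k}p'_k$ is symmetric and positive semidefinite. It is also invariant under a common shift of $p$ and $p'$.

Let $\mathcal K_+$ be the Hilbert space obtained from $\Pp_+$ with this form, by factoring out null vectors and completing. By \eqref{e:test}, the map $p\mapsto Y*p$ extends to a contraction $A:\mathcal K_+\to\Hh$. The right side of \eqref{e:low} equals $\|A^\top v\|^2$. So it defines the symmetric operator $J_L=AA^\top\preceq I$.

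The forward shift of $p$ extends to an isometry $U$ of $\mathcal K_+$ with $AU=SA$. Hence
\[
SJ_LS^\top=AUU^\top A^\top\preceq J_L .
\]
For $c\in\mathbb R^m$, let $\delta_c$ be the sequence equal to $c$ at date 0 and to zero elsewhere. For $p\in\Pp_+$,
\[
\ip{Xc}{Ap}=\sum_{k\ge0}p_k^\top C_kc=Q(p,\delta_c).
\]
Thus $A^\top Xc=\delta_c$ and $J_LXc=A\delta_c=Yc$. We conclude that $J_L\in\Ii_1$, which also proves sufficiency in (a).

\medskip\noindent\emph{Step 5: the upper bound is an economy that fits the data.} By \eqref{e:test}, the form $N(p,p')=Q(p,p')-\ip{Y*p}{Y*p'}$ is positive semidefinite. It is also shift invariant. Let $\mathcal K_-$ be the Hilbert space obtained from $\Pp_-$ with this form. Let $\mathcal M$ be the closure of
\[
\big\{\big((Z*p)_+,\,p\big):p\in\Pp_-\big\}\quad\text{in }\Hh\oplus\mathcal K_- .
\]
The right side of \eqref{e:up} is the squared distance from $(v,0)$ to $\mathcal M$. So it defines a symmetric operator $J_U$ with $0\preceq J_U\preceq I$, and $J_Uv$ is the first component of the projection of $(v,0)$ on $\mathcal M^\perp$.

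Given $p\in\Pp_-$, define $p'\in\Pp_-$ by $p'_k=p_{k+1}$. Then $(Z*p')_+=S^\top(Z*p)_+$ and $N(p',p')=N(p,p)$. Therefore
\[
J_U[S^\top v]\le\big\|S^\top\big(v-(Z*p)_+\big)\big\|^2+N(p,p)\le\|v-(Z*p)_+\|^2+N(p,p).
\]
Taking the infimum over $p$ gives $SJ_US^\top\preceq J_U$.

Finally, write $(Xc,0)=(Zc,\delta_c)+(Yc,-\delta_c)$. The first term lies in $\mathcal M$. The second is orthogonal to $\mathcal M$, since for every $p\in\Pp_-$,
\[
\ip{Yc}{Z*p}-N(\delta_c,p)=\ip{Yc}{X*p}-Q(\delta_c,p)=\sum_{k\le0}c^\top C_{-k}p_k-\sum_{k\le0}c^\top C_{-k}p_k=0 .
\]
Hence $J_UXc=Yc$, and $J_U\in\Ii_1$.

\medskip
Steps 2 and 3 now give $J_L\preceq J\preceq J_U$. Formula \eqref{e:low} does not involve $\kappa$, which gives the last claim. \hfill$\blacksquare$

\subsection{Proof of Corollary~\ref{c:paths}}\label{a:cor}

Part (a) is Proposition~\ref{p:main}(a) applied to the enlarged data.

For (b), suppose $\Delta[v]=0$. Then $J-J_L\succeq0$ and $(J-J_L)[v]=0$, so $Jv=J_Lv$. The converse follows because $J_L$ and $J_U$ both belong to $\Ii_\kappa$.

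For (c), note that $-\Delta/2\preceq J-J_M\preceq\Delta/2$. Polarization gives $|\ip w{(J-J_M)v}|\le(\Delta[v]+\Delta[w])/4$. Replacing $(v,w)$ by $(\tau v,w/\tau)$ and minimizing over $\tau$ gives the first claim. The same ordering shows that $\|D(J-J_M)D^\top\|\le\frac12\|D\Delta D^\top\|$. By the triangle inequality, any $\hat J$ has at least this error at $J_L$ or at $J_U$. \hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{p:nocap}}\label{a:nocap}

(a) Equations \eqref{e:gram} and \eqref{e:lead} hold for every $J\in\Ii$. They give $J[(X*p)_+]=\|(\Gamma*p)_+\|^2\le Q(p)$.

(b) Convolution with $X$ or $Y$ is bounded on square-summable sequences, and $W$ is continuous and positive definite. So there are constants $c_1,c_2>0$ with
\[
c_1\|p\|^2\le Q(p)\le c_2\|p\|^2,\qquad \|Y*p\|^2\le c_2\|p\|^2 .
\]
Hence \eqref{e:test} holds for large $\kappa$, and part (a) extends to square-summable $p$. Thus $\bar J:=\sup_{J\in\Ii}J[v]$ is at most $Q(p)$ for every feasible $p$. If $\bar J=\infty$, no $p$ is feasible and we are done.

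Suppose $\bar J<\infty$. For large $\kappa$, we have $J_U[v]\le\bar J$, so some $p^\kappa\in\Pp_-$ makes the objective in \eqref{e:up} at most $\bar J+1/\kappa$. Then $(c_1-c_2/\kappa)\|p^\kappa\|^2\le\bar J+1/\kappa$, so the $p^\kappa$ are bounded as $\kappa\to\infty$. It follows that $\limsup Q(p^\kappa)\le\bar J$. The first term of the objective is bounded, which forces $(X*p^\kappa)_+\to v$. A weak limit point $p$ therefore satisfies $(X*p)_+=v$. By weak lower semicontinuity, $Q(p)\le\bar J$. \hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{p:point}}\label{a:point}

Let $X_r=(x^1,\dots,x^r)$, and let $J'\in\Ii$ have fake news matrix $F'$. By \eqref{e:ar}, the data determine $F'X_r$, so $F'X_r=FX_r$. Since $F'\succeq0$, the Schur complement inequality gives
\[
F'\succeq F'X_r(X_r^\top F'X_r)^{-1}X_r^\top F'=FX_r(X_r^\top FX_r)^{-1}X_r^\top F=F .
\]
The last equality holds because $FX_r$ has rank $r$ and therefore spans the range of $F$.

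Hence $D=J'-J$ lies in $\Jj$, and $D\succeq0$ by Lemma~\ref{l:fac}. Since $Dx=0$, we have $0\le D[(S^\top)^kx]\le D[x]=0$ for every $k$. So $D$ vanishes on the closed span of the leads of $x$. The generating function of a bounded path is holomorphic for $|z|<\beta^{-1/2}$. If it is not rational, that span is $\Hh$, by the theorem of Douglas, Shapiro and Shields stated in the text. \hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{p:ar}}\label{a:ar}

For sequences $f,d\in\Hh$ and $\tau\ge0$, the operator $T_fT_f^\top+\tau T_dT_d^\top$ has fake news matrix $ff^\top+\tau dd^\top$. It is bounded by $\kappa I$ if and only if $|\hat f|^2+\tau|\hat d|^2\le\kappa$ almost everywhere. Also, by \eqref{e:ar} and the invertibility of $I-\gamma S$, the condition $Jx=y$ is equivalent to $Fx=\Rr^*$.

Let $J\in\Ii_\kappa$. Then $F[x]=M$, so Cauchy--Schwarz gives $F':=F-ff^\top\succeq0$, and $F'x=0$. By Lemma~\ref{l:fac}, $J\succeq T_fT_f^\top$. The latter fits the data, so it equals $J_L$.

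Put $d=F'e_0$. Then $\Rr^\circ=f_0f+d$, $d_0\ge0$ and $\ip dx=0$. If $d_0=0$, then $d=0$. Otherwise $F'\succeq dd^\top/d_0$, so
\[
T_fT_f^\top+T_dT_d^\top/d_0\preceq J\preceq\kappa I ,
\]
which gives the stated inequality for $\hat d$. Conversely, let $d\neq0$ satisfy the stated conditions, so that $d_0>0$. Then $T_fT_f^\top+T_dT_d^\top/d_0$ lies in $\Ii_\kappa$ and has transitory response $f_0f+d$. The case $d=0$ is attained by $J_L$.

It remains to maximize $d_0$. The generating function of $d$ vanishes at $\gamma$, so Jensen's inequality gives
\[
d_0^2\le\gamma^2\exp\Big(\frac1{2\pi}\int_{-\pi}^{\pi}\log|\hat d|^2\,d\omega\Big)\le\gamma^2d_0\Lambda .
\]
Thus $d_0\le\gamma^2\Lambda$. If $\Lambda>0$, let $\psi$ be the outer function with $|\psi|^2=\kappa-|\hat f|^2$ on the unit circle and $\psi(0)=\sqrt\Lambda$. Equality is attained by the sequence with generating function $\gamma\sqrt\Lambda\,\psi(z)(\gamma-z)/(1-\gamma z)$. Convexity of $\Ii_\kappa$ gives the intermediate values. \hfill$\blacksquare$

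\section{Additional results}

\subsection{Equilibrium feedback}

Suppose that prices respond to outcomes through $x=v+By$, where $B$ is known, bounded and symmetric. Assume $B\preceq bI$ with $b\ge0$ and $b\kappa<1$. This covers a known static market-clearing relation with a symmetric slope, and strategic complementarity in price setting. The equilibrium response is $y=J^Bv$, where $J^B=(I-JB)^{-1}J$.

\begin{prop}
Every $J\in\Ii_\kappa$ satisfies $J_L^B\preceq J^B\preceq J_U^B$, and both bounds are attained.
\end{prop}
\begin{proof}
The nonzero spectrum of $JB$ is that of $J^{1/2}BJ^{1/2}\preceq b\kappa I$, so $I-JB$ is invertible. Along a segment $J_\tau=J_0+\tau D$ in $\Ii_\kappa$ with $D\succeq0$,
\[
\frac{d}{d\tau}J_\tau^B=(I-J_\tau B)^{-1}D\,(I-BJ_\tau)^{-1}\succeq0 .
\]
Apply this to the segments from $J_L$ to $J$ and from $J$ to $J_U$. The bounds are attained because $J_L,J_U\in\Ii_\kappa$.
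\end{proof}

\subsection{Other outcomes}

Any other outcome $o(s,a)$ can be appended to $q$ by attaching to it a subsidy that no observed shock moves. This adds a row of zeros to $X$, and adds the response of $o$ as a row of $Y$. If the enlarged economy has a Jacobian, Proposition~\ref{p:main} applies to it without change. Corollary~\ref{c:paths}(a) then gives the exact identified set for the response of $o$ to any price path.

\end{document}
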